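\documentclass[a4paper]{article}

\usepackage[margin=2.54cm]{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\crn}{cr}

\title{A short proof of the Harary--Hill bound\\ for bishellable drawings of $K_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Harary and Hill conjectured that no drawing of the complete graph $K_n$ has fewer than
\[
H(n)=\frac14\left\lfloor\frac{n}{2}\right\rfloor\left\lfloor\frac{n-1}{2}\right\rfloor
\left\lfloor\frac{n-2}{2}\right\rfloor\left\lfloor\frac{n-3}{2}\right\rfloor
\]
crossings. \'Abrego et al.\ proved this for bishellable drawings by an induction on cumulated
$k$-edges and invariant edges. OpenAI recently proved it for all drawings by the polynomial method.

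We give a short, self-contained counting proof of the theorem for bishellable drawings. It rests on
one inclusion--exclusion inequality for the deletion of two vertices of the outer face.
Bishellability supplies a triangular array of such inequalities, and their sum telescopes to the
bound. The same argument covers seq-shellable drawings.
\end{abstract}

\section{Introduction}

A drawing of a graph in the plane is \emph{simple} if its edges are simple arcs, containing no
vertices other than their ends, and any two edges share at most one point, which is a common end or
a proper crossing. As in~\cite{bishell}, all drawings in this paper are simple. We write $\crn(D)$
for the number of pairs of edges that cross in a drawing $D$. A \emph{face} of $D$ is a component
of $\mathbb R^2\setminus D$. For a set $S$ of vertices, $D-S$ is what remains of $D$ when these
vertices and their edges are erased.

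The Harary--Hill conjecture~\cite{hh} says that the least number of crossings in a drawing of $K_n$
is the number $H(n)$ displayed above. The lower bound was obtained for 2-page book drawings
in~\cite{twopage}, for monotone drawings in~\cite{shell,bfk}, and for shellable drawings, which
include the cylindrical ones, in~\cite{shell}. \'Abrego, Aichholzer, Fern\'andez-Merchant,
McQuillan, Mohar, Mutzel, Ramos, Richter, and Vogtenhuber then extended it to the following class.

\begin{definition}[\cite{bishell}]\label{def:bishell}
Let $k\ge0$. A drawing $D$ of $K_n$ is \emph{$k$-bishellable} if it has a face $F$ and two
sequences of vertices $a_0,\dots,a_k$ and $b_0,\dots,b_k$, each without repetitions, such that the
sets $A_i=\{a_0,\dots,a_{i-1}\}$ and $B_j=\{b_0,\dots,b_{j-1}\}$ satisfy:
\begin{enumerate}[label=(\roman*)]
\item for $0\le i\le k$, the face of $D-A_i$ containing $F$ has $a_i$ on its boundary;
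\item for $0\le j\le k$, the face of $D-B_j$ containing $F$ has $b_j$ on its boundary; and
\item $A_{i+1}\cap B_{j+1}=\emptyset$ whenever $i+j=k$, and hence whenever $i+j\le k$.
\end{enumerate}
\end{definition}

Their main result is the theorem that we reprove here.

\begin{theorem}[\cite{bishell}]\label{th:main}
Every $(\lfloor\frac n2\rfloor-2)$-bishellable drawing $D$ of $K_n$ satisfies $\crn(D)\ge H(n)$.
\end{theorem}

Two routes to Theorem~\ref{th:main} are known. The proof in~\cite{bishell} bounds a doubly
cumulated number of $k$-edges, for every $k$, by an induction that deletes $a_0$. Inside the
induction step, a second argument runs along $b_0,b_1,\dots$ to find enough \emph{invariant} edges
and carries them back from subdrawings to $D$. The resulting bounds are then inserted into a
formula for $\crn(D)$ from~\cite{twopage}. Mutzel and Oettershagen~\cite{seq,semi} developed this
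method further, for seq-shellable and semi-pair-shellable drawings.

The other route is OpenAI's proof of the whole conjecture~\cite{openai}, which has been streamlined
and extended by Balko~\cite{balko}, Salazar~\cite{salazar}, and Schaefer and
\v Stefankovi\v c~\cite{ss}. It needs no hypothesis on the drawing. It uses an intersection pairing
on cycles, Lagrange interpolation, a dimension count for polynomials in four variables, and a
nondegeneracy lemma at each vertex.

Our proof is closest to that of~\cite{bishell}, and its starting points are known. The relation
between crossings and the two sides of an edge is due to Lov\'asz et al.~\cite{lvww} and to
\'Abrego and Fern\'andez-Merchant~\cite{af} for rectilinear drawings. It was carried over to simple
drawings in~\cite{twopage}, which also has the description of the edges at an outer vertex.
Quadratic weights on edges appear, as triply cumulated $k$-edges, in~\cite{bfk,semi}. We prove
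everything that we need.

The new step is Lemma~\ref{lm:square}. It deletes two outer vertices symmetrically, and compares
the four resulting drawings by inclusion--exclusion. By convexity, all edges that avoid the two
vertices can be discarded, and the edges at each of the two are counted exactly. Thus there are no
invariant edges to find or to keep track of. One telescoping sum replaces the nested arguments, and
one weight function replaces the separate bounds for each $k$.

\section{Outer Vertices and the Crossing Number}\label{sec:proof}

In this section we introduce a weighted count $\Phi(S)$ of the edges of $D-S$, state the
inequality that it satisfies, and deduce Theorem~\ref{th:main}. We then prove the inequality.

\subsection{Preliminaries}

Let $D$ be a drawing of $K_n$, with $n\ge4$. By passing to the sphere and projecting from a point
of $F$, we may assume that $F$ is the unbounded face. A vertex of a drawing is \emph{outer} if it
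lies on the boundary of the unbounded face. An outer vertex remains outer when other vertices are
deleted.

Each edge gives two \emph{arcs}, $uv$ and $vu$. As $D$ is simple, every 3-cycle is a simple closed
curve. Let $L(uv)$ be the set of vertices $x$ for which the 3-cycle $u\to v\to x\to u$ runs
counterclockwise. The sets $L(uv)$ and $L(vu)$ partition the $n-2$ vertices other than $u$ and $v$.
We use two facts about them. The first is
\begin{equation}\label{eq:k4}
\crn(D)\ \ge\ 3\binom n4-\sum_{\{u,v\}}|L(uv)|\,|L(vu)|\,.
\end{equation}
It follows by looking at four vertices at a time; the proof is in the appendix. The second is this.

\begin{itemize}
\item[$(*)$] \emph{If $a$ is an outer vertex of $D-S$, then, as $e$ ranges over the arcs of $D-S$
incident with $a$, the number $|L(e)\cup S|$ takes each of the values $|S|,|S|+1,\dots,n-2$ exactly
twice.}
\end{itemize}
Indeed, let $au_0,au_1,\dots$ be the $n-|S|-1$ edges of $D-S$ at $a$, in counterclockwise order
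starting from the unbounded face. For $i<j$, the angle at $a$ that runs counterclockwise from
$au_j$ to $au_i$ meets the unbounded face, so it is the exterior angle of the 3-cycle $au_iu_j$.
Hence $a\to u_i\to u_j\to a$ is counterclockwise. Therefore
$L(au_i)\setminus S=\{u_j:j>i\}$ and $L(u_ja)\setminus S=\{u_i:i<j\}$, which gives $(*)$.

\subsection{Proof of Theorem~\ref{th:main}}

Put $p=\lfloor\frac n2\rfloor-1$ and $q=\lceil\frac n2\rceil-1$. Then $p+q=n-2$ and
$H(n)=\binom{p+1}2\binom q2$. For integers $x\ge0$, define
\[
w(x)=\begin{cases}(p-x)(q-x)&\text{if }x\le p,\\ 0&\text{if }x\ge p.\end{cases}
\]
The difference $w(x)-w(x+1)$ is $p+q-2x-1>0$ for $x<p$ and is $0$ afterwards, so $w$ is
non-increasing and convex. For a set $S$ of vertices, let
\[
\Phi(S)=\sum_{e\text{ an arc of }D-S}w\bigl(|L(e)\cup S|\bigr)\,.
\]
Note that $\Phi(S)=0$ if $|S|\ge p$. We abbreviate $S\cup\{a\}$ to $S+a$.

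\begin{lemma}\label{lm:square}
If $a$ and $b$ are distinct outer vertices of $D-S$, then
\[
\Phi(S)-\Phi(S+a)-\Phi(S+b)+\Phi(S+a+b)\ \ge\ 3\,w(|S|)\,.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $A_i$ and $B_j$ be as in Definition~\ref{def:bishell}, with $k=p-1$. For $i+j<p$, the set
$A_i\cup B_j$ has $i+j$ elements, and $a_i$ and $b_j$ are distinct outer vertices of
$D-(A_i\cup B_j)$. So Lemma~\ref{lm:square} gives
\[
\bigl[\Phi(A_i\cup B_j)-\Phi(A_{i+1}\cup B_j)\bigr]
-\bigl[\Phi(A_i\cup B_{j+1})-\Phi(A_{i+1}\cup B_{j+1})\bigr]\ \ge\ 3\,w(i+j)\,.
\]
Add these inequalities over $j=0,\dots,p-1-i$. The last bracket is zero, since by~(iii) its two
sets have $p$ and $p+1$ elements. The left sides therefore telescope to $\Phi(A_i)-\Phi(A_{i+1})$.
Adding over $i=0,\dots,p-1$ and using $\Phi(A_p)=0$, we obtain
\begin{equation}\label{eq:tele}
\Phi(\emptyset)\ \ge\ 3\sum_{s=0}^{p-1}(s+1)\,w(s)\,.
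\end{equation}

The rest is arithmetic; the identities in $p$ and $q$ below hold both for $q=p$ and for $q=p+1$.
We have $w(s)=\binom{p+1-s}2+\binom{q-s}2$ for $s<p$, and
$\sum_{s=0}^{N-2}(s+1)\binom{N-s}2=\binom{N+2}4$. So the right side of~\eqref{eq:tele} is
\[
3\binom{p+3}4+3\binom{q+2}4=\binom{p+1}2\binom{q+2}2\,.
\]
If $\ell\le r$ are the sizes of $L(uv)$ and $L(vu)$, then $\ell+r=p+q$ and $\ell\le p\le r$, so
$w(\ell)+w(r)=(p-\ell)(q-\ell)=pq-\ell r$. Hence the sum in~\eqref{eq:k4} equals
$pq\binom n2-\Phi(\emptyset)$. Finally, $3\binom n4=\frac12\binom n2\binom{n-2}2$, where
$\binom n2=(p+1)(2q+1)$ and $\binom{n-2}2=p(2q-1)$. Thus \eqref{eq:k4} becomes
\[
\crn(D)\ \ge\ \Phi(\emptyset)-\frac p2\binom n2
\ \ge\ \binom{p+1}2\left[\binom{q+2}2-(2q+1)\right]
=\binom{p+1}2\binom q2=H(n)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:square}]
Let $s=|S|$. We add up the contributions of the arcs of $D-S$ to the left side.

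An arc $e$ incident with neither $a$ nor $b$ occurs in all four terms. If $a$ or $b$ is in $L(e)$,
its four weights cancel in pairs. Otherwise it contributes $w(x)-2w(x+1)+w(x+2)$, where
$x=|L(e)\cup S|$, and this is non-negative by convexity.

The arcs incident with $a$ occur only in $\Phi(S)$ and $\Phi(S+b)$. Since $a$ is outer in both
$D-S$ and $D-(S+b)$, by $(*)$ they contribute
\[
2\sum_{x=s}^{n-2}w(x)-2\sum_{x=s+1}^{n-2}w(x)=2\,w(s)\,.
\]
By symmetry, the arcs incident with $b$ also contribute $2w(s)$.

We have counted the arcs $ab$ and $ba$ twice. They occur only in $\Phi(S)$. One of $L(ab)$ and
$L(ba)$ has at least $p$ elements, so one of the two arcs has weight $0$, and the other has weight
at most $w(s)$. The total is therefore at least $2w(s)+2w(s)-w(s)=3w(s)$.
\end{proof}

\section{Seq-shellable Drawings and Other Weights}

The proof is now complete, and this section only records what else the argument gives. When we
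added over $j$, we never used that the same vertices $b_j$ serve for every $i$. Dropping this
requirement leads to the definition of Mutzel and Oettershagen~\cite{seq}. With $F$ unbounded, $D$
is \emph{$k$-seq-shellable} if there are distinct vertices $a_0,\dots,a_k$ satisfying~(i) and, for
each $i$, distinct vertices $b_{i,0},\dots,b_{i,k-i}$ outside $A_{i+1}$ such that $b_{i,j}$ is
outer in $D-S_{i,j}$, where $S_{i,j}=A_i\cup\{b_{i,0},\dots,b_{i,j-1}\}$. Taking $b_{i,j}=b_j$
shows that $k$-bishellable drawings are $k$-seq-shellable.

\begin{proposition}\label{pr:general}
Let $D$ be a $k$-seq-shellable drawing of $K_n$, with $0\le k\le\lfloor\frac n2\rfloor-2$. If $w$
is any non-increasing convex function on the non-negative integers with $w(x)=0$ for $x>k$, then
\[
\sum_{e\text{ an arc of }D}w\bigl(|L(e)|\bigr)\ \ge\ 3\sum_{s=0}^k(s+1)\,w(s)\,.
\]
\end{proposition}

\begin{proof}
Define $\Phi$ using this $w$, so that $\Phi(S)=0$ for $|S|>k$. The proof of Lemma~\ref{lm:square}
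uses only that $w$ is non-increasing, convex, and zero from $p$ on. Apply the lemma to $S_{i,j}$,
$a_i$, and $b_{i,j}$. Adding over $j=0,\dots,k-i$ gives
$\Phi(A_i)-\Phi(A_{i+1})\ge3\sum_{s=i}^kw(s)$. Now add over $i=0,\dots,k$.
\end{proof}

With $k=p-1$ and the weight of Section~\ref{sec:proof}, this is~\eqref{eq:tele}. So we recover the
theorem of~\cite{seq} that $(\lfloor\frac n2\rfloor-2)$-seq-shellable drawings have at least $H(n)$
crossings. With $w(x)=\max\{k+1-x,0\}$, the left side is the quantity called $E_{\le\le k}(D)$
in~\cite{bishell,seq}, and we recover the central lemma of those papers,
$E_{\le\le k}(D)\ge3\binom{k+3}3$.

\section{Conclusion}

The conditions in Definition~\ref{def:bishell} make Lemma~\ref{lm:square} available at every point
of the triangle $i+j\le k$, and Theorem~\ref{th:main} is the sum over that triangle. The argument
does not reprove the full theorem of~\cite{openai}, because it must start from a face with two
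vertices on its boundary. This suggests two questions.
\begin{itemize}
\item Is there a substitute for Lemma~\ref{lm:square} that applies to the drawings
of~\cite{nonshell}, which have $H(n)$ crossings and no uncrossed edge?
\item Can the bound $\crn(D)\ge H(n)$ be proved for all drawings by counting alone?
\end{itemize}

\appendix
\section*{Appendix: Crossings and splittings}

We prove~\eqref{eq:k4}. It is in fact an equality~\cite{twopage}, but the inequality can be proved
without classifying the drawings of $K_4$ that have a crossing.

Say that the edge $uv$ \emph{splits} a pair of vertices if one of them is in $L(uv)$ and the other
is in $L(vu)$. The sum in~\eqref{eq:k4} counts these splittings. Each splitting and each crossing
involves exactly four vertices. So it suffices to show that, in every $K_4$ of $D$, the number of
crossings plus the number of splittings is at least $3$.

If the $K_4$ has no crossing, then one of its vertices lies inside the 3-cycle on the other three.
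Each of the three edges at that vertex separates two bounded triangular faces of the $K_4$, and so
splits the remaining pair.

If the $K_4$ has a crossing, we need two splittings. Call its vertices $u,v,x,y$, and consider the
four directed 3-cycles $uvx$, $vuy$, $xvy$, and $uxy$. Any two of them share one edge, which they
traverse in opposite directions. If the two are both clockwise or both counterclockwise, that edge
splits the remaining pair. Among four 3-cycles, at least two pairs agree in this way, and different
pairs share different edges. \qed

\end{document}
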